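\documentclass[a4paper, 12pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\go}{G^{(0)}}
\newcommand{\ho}{H^{(0)}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Stable isomorphism by counting]{Stable isomorphism of ample groupoids by counting,
and a direct route from graph algebras to graph groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L05 (primary); 22A22, 16S88 (secondary)}
\keywords{Ample groupoid; groupoid equivalence; stable isomorphism; Kakutani equivalence;
graph algebra; Leavitt path algebra}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Carlsen, Ruiz and Sims that equivalence, stable
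isomorphism and Kakutani equivalence agree for ample groupoids with $\sigma$-compact unit
spaces. One counting formula produces the stable isomorphism, and a corner of that
isomorphism is a Kakutani equivalence. We also reprove their theorem on
diagonal-preserving stable isomorphisms of graph $C^*$-algebras and Leavitt path algebras,
by a single argument that covers both kinds of algebra and uses no Weyl groupoid.
\end{abstract}

\maketitle

\section{Introduction}

The Brown--Green--Rieffel theorem \cite{BGR} says that Morita equivalent $\sigma$-unital
$C^*$-algebras are stably isomorphic. Motivated by work of Matsumoto and Matui \cite{MM}
on Cuntz--Krieger algebras, Carlsen, Ruiz and Sims proved its counterpart for ample
groupoids \cite[Theorem~2.1]{CRS}, and showed that groupoid equivalence is the same as
Kakutani equivalence \cite[Theorem~3.2]{CRS}. They went on to show that two graph algebras
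are stably isomorphic by a diagonal-preserving map exactly when the graph groupoids are
stably isomorphic \cite[Theorem~4.2]{CRS}. We give simpler proofs of all three theorems,
which keep their numbers here.

The proof of the first theorem in \cite{CRS} is modelled on Brown's \cite{Brown}. It passes
to the linking groupoid and compares that groupoid with each of its two corners by an
infinite back-and-forth construction. The second theorem is proved by a separate and longer
induction. Later accounts such as \cite[Theorem~3.12]{FKPS} quote these results, and we
know of no other proof. Ours needs neither the linking groupoid nor either induction. We
list some bisections of the equivalence, each infinitely often, and label a point of the
$i$th bisection by two numbers: how often its range has occurred earlier in the list, and
how often its source has. These labels define the stable isomorphism. The points labelled
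$(0,0)$ define the Kakutani equivalence. It is standard that equivalent groupoids have
isomorphic ampliations \cite[Proposition~3.10]{FKPS}; the labels show that one such
ampliation is the stabilisation of both groupoids. They are a topological version of the
familiar enumeration of the fibres of a countable-to-one Borel map by the Lusin--Novikov
theorem \cite[Section~18]{Kechris}.

The proof of the graph-algebra theorem in \cite{CRS} combines three reconstruction
theorems \cite{ABHS, BCaH, BCW} with desingularisation and collapsing of graphs. Carlsen and
Rout \cite{CR} and Steinberg \cite{Steinberg} later obtained stronger algebraic
reconstruction theorems, by analysing all normalisers of the diagonal in terms of units in
group rings. We use no reconstruction theorem. The action of normalisers on the spectrum of
the diagonal, which goes back to Kumjian \cite{Kumjian} and Renault \cite{Renault08}, is
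needed only for the images of the edge generators, and it gives an orbit equivalence. That
an orbit equivalence of the resulting kind comes from a groupoid isomorphism is a theorem of
Arklint--Eilers--Ruiz \cite{AER} and Carlsen--Winger \cite{CW}, for which we give a short
proof.

\smallskip

Section~\ref{sec:BGR} contains the counting lemma and the stable-isomorphism theorem. In
Section~\ref{sec:Kakutani} we read off Kakutani equivalence from the same construction.
Section~\ref{sec:graphs} treats graph algebras. No result of \cite{CRS} is assumed.

\section{Equivalence and stable isomorphism}\label{sec:BGR}

A topological groupoid $G$ is \emph{ample} if it has a basis of compact open sets, $\go$ is
Hausdorff, and $r,s : G \to \go$ are local homeomorphisms. Then $\go$ is open in $G$. The
groupoid itself need not be Hausdorff or second countable. For $X \subseteq \go$ we put
$G|_X := r^{-1}(X) \cap s^{-1}(X)$, and we call $X$ \emph{full} if it meets every orbit.
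Isomorphisms of groupoids are required to be homeomorphisms. We let $\NN = \{0,1,2,\dots\}$,
and $\Rr$ is the discrete groupoid $\NN \times \NN$ with product $(i,j)(j,k) = (i,k)$. The
unit space of $G \times \Rr$ is $\go \times \NN$.

Following \cite{MRW}, we call $G$ and $H$ \emph{equivalent} if there is a \emph{$G$--$H$
equivalence}: a space $Z$ carrying commuting, continuous, free and proper actions, of $G$ on
the left and of $H$ on the right, whose anchor maps $r : Z \to \go$ and $s : Z \to \ho$
induce homeomorphisms $Z/H \cong \go$ and $G \backslash Z \cong \ho$. Properness of the left
action means that $(g,z) \mapsto (gz,z)$ is a closed map into $Z \times Z$ with compact
fibres. By freeness this map is then an embedding. So whenever $s(z) = s(w)$ there is a
unique element $zw^{-1}$ of $G$ that carries $w$ to $z$, and it depends continuously on
$(z,w)$. In the same way, whenever $r(z) = r(w)$ there is a unique $z^{-1}w \in H$ that
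carries $z$ to $w$, and it too is continuous in $(z,w)$.

\begin{thm}[{\cite[Theorem~2.1]{CRS}}]\label{thm:BGR}
Two ample groupoids $G$ and $H$ with $\sigma$-compact unit spaces are equivalent if and only
if $G \times \Rr \cong H \times \Rr$.
\end{thm}

The plan is to build from $Z$ a single space that is a copy of both $\go \times \NN$ and
$\ho \times \NN$. A \emph{bisection}, of a groupoid or of an equivalence, is a subset on
which $r$ and $s$ are both injective. The first lemma is standard.

\begin{lem}\label{lem:etale}
If $Z$ is an equivalence between ample groupoids $G$ and $H$, then $r : Z \to \go$ and
$s : Z \to \ho$ are local homeomorphisms. Hence $Z$ is covered by compact open bisections.
\end{lem}
\begin{proof}
In $\{(z,w) : s(z) = s(w)\}$ the diagonal is the set where $zw^{-1} \in \go$, so it is open.
Thus $s$ is locally injective. If $U \subseteq Z$ is open and $B \subseteq G$ is an open
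bisection, then $BU$ is the preimage of $U$ under the continuous map $z \mapsto B^{-1}z$ on
the open set $r^{-1}(r(B))$. So $GU$ is open. Hence the quotient map $Z \to G \backslash Z$
is open, and so is $s$. The argument for $r$ is symmetric. The last statement follows
because $\go$ has a basis of compact open sets.
\end{proof}

\begin{lem}\label{lem:count}
Let $p : Z \to X$ be a local homeomorphism into a Hausdorff space. Let $V_0, V_1, \dots$ be
compact open subsets of $Z$, on each of which $p$ is injective, such that every point of $X$
lies in $p(V_i)$ for infinitely many $i$. Put
$T := \bigcup_i V_i \times \{i\} \subseteq Z \times \NN$. Then
\[
\tilde p(z,i) := \big(p(z),\; \#\{j < i : p(z) \in p(V_j)\}\big)
\]
defines a homeomorphism $\tilde p : T \to X \times \NN$.
\end{lem}
\begin{proof}
Each $p(V_j)$ is compact and open, hence clopen. So the second coordinate of $\tilde p$ is
locally constant, and $\tilde p$ is a local homeomorphism. Given $x \in X$, let
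$i_0 < i_1 < \cdots$ be the indices $i$ with $x \in p(V_i)$. The only preimage of $(x,n)$ is
$(z,i_n)$, where $z$ is the point of $V_{i_n}$ over $x$. So $\tilde p$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BGR}]
Let $Z$ be a $G$--$H$ equivalence. By Lemma~\ref{lem:etale} and $\sigma$-compactness, there
is a countable family of compact open bisections of $Z$ whose ranges cover $\go$ and whose
sources cover $\ho$. List it as $V_0, V_1, \dots$ with every member repeated infinitely
often. Lemma~\ref{lem:count}, applied to $r$ and to $s$, gives homeomorphisms
\begin{equation}\label{eq:T}
\go \times \NN \xleftarrow{\ \tilde r\ } T \xrightarrow{\ \tilde s\ } \ho \times \NN.
\end{equation}
Write $z_t \in Z$ for the first coordinate of $t \in T$. An element of $G \times \Rr$ is
specified by its range, its $G$-coordinate and its source, and likewise for $H$. So
$\tilde r$ and $\tilde s$ identify $G \times \Rr$ and $H \times \Rr$, as topological
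groupoids, with
\begin{align*}
G[T] &:= \{(t,g,u) \in T \times G \times T : r(g) = r(z_t),\ s(g) = r(z_u)\},\\
H[T] &:= \{(t,h,u) \in T \times H \times T : r(h) = s(z_t),\ s(h) = s(z_u)\},
\end{align*}
where the product is $(t,g,u)(u,g',v) = (t,gg',v)$. Match $(t,g,u)$ with $(t,h,u)$ when
\[
g z_u = z_t h.
\]
This is a homeomorphism $G[T] \to H[T]$, because the equation has the unique continuous
solutions $h = z_t^{-1}(g z_u)$ and $g = (z_t h) z_u^{-1}$. It is multiplicative, because
$g z_u = z_t h$ and $g' z_v = z_u h'$ give $gg' z_v = z_t hh'$. Hence
$G \times \Rr \cong H \times \Rr$.

For the converse, recall the following standard example. If $X$ and $Y$ are full open sets
of units in an ample groupoid $L$, then
\begin{equation}\label{eq:corner}
r^{-1}(X) \cap s^{-1}(Y) \text{ is an $L|_X$--$L|_Y$ equivalence}
\end{equation}
under multiplication in $L$. Indeed, $s$ is a continuous open surjection of this space onto
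$Y$ whose fibres are the $L|_X$-orbits, and $(g,z) \mapsto (gz,z)$ is a homeomorphism onto
the closed set $\{(w,z) : s(w) = s(z)\}$; the right action is handled symmetrically. If
$L = G \times \Rr \cong H \times \Rr$, apply~\eqref{eq:corner} with
$X = \go \times \{0\}$ and with $Y$ the image of $\ho \times \{0\}$.
\end{proof}

\section{Kakutani equivalence}\label{sec:Kakutani}

The next notion is due to Matui \cite{Matui} for compact unit spaces, and to \cite{CRS} in
general.

\begin{dfn}
A \emph{Kakutani equivalence} between ample groupoids $G$ and $H$ is an isomorphism
$G|_X \cong H|_Y$, where $X \subseteq \go$ and $Y \subseteq \ho$ are full and clopen.
\end{dfn}

\begin{thm}[{\cite[Theorem~3.2]{CRS}}]\label{thm:Kakutani}
For ample groupoids $G$ and $H$ with $\sigma$-compact unit spaces, the following conditions
are equivalent:
\begin{enumerate}
\item there is a Kakutani equivalence between $G$ and $H$;
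\item $G|_X \cong H|_Y$ for some full open sets $X \subseteq \go$ and $Y \subseteq \ho$;
\item there is a $G$--$H$ equivalence;
\item $G \times \Rr \cong H \times \Rr$.
\end{enumerate}
\end{thm}
\begin{proof}
The implication (1)${\implies}$(2) is trivial, and (3)${\iff}$(4) is Theorem~\ref{thm:BGR}.

Assume~(2). Since $\go$ is $\sigma$-compact, some countable union of compact open subsets of
$X$ is already full. Its image in $Y$ meets every $H|_Y$-orbit, so is full as well. We may
therefore take $X$ and $Y$ to be $\sigma$-compact. Then \eqref{eq:corner} and
Theorem~\ref{thm:BGR} give
$G \times \Rr \cong G|_X \times \Rr \cong H|_Y \times \Rr \cong H \times \Rr$, which is~(4).

Assume~(3), and keep the notation of~\eqref{eq:T}. Let $T_0$ be the clopen subset of $T$ on
which $\tilde r$ and $\tilde s$ both have second coordinate $0$. Then
$\tilde r(T_0) = X \times \{0\}$ and $\tilde s(T_0) = Y \times \{0\}$ for clopen sets $X$
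and $Y$. The isomorphism $G \times \Rr \cong H \times \Rr$ constructed above acts on units
as $\tilde s \circ \tilde r^{-1}$, so it restricts to an isomorphism $G|_X \cong H|_Y$.

To see that $X$ and $Y$ are full, fix $w \in Z$. The set $GwH$ is a union of $r$-fibres and
also a union of $s$-fibres. It meets some $V_i$, since the $r(V_i)$ cover $\go$. Take the
least such $i$, and take $z \in V_i \cap GwH$. By minimality, $r(z) \notin r(V_j)$ and
$s(z) \notin s(V_j)$ for all $j < i$. That is, $(z,i) \in T_0$. So the orbit of $r(w)$ meets
$X$ at $r(z)$, and the orbit of $s(w)$ meets $Y$ at $s(z)$. As $r$ and $s$ are surjective,
this proves~(1).
\end{proof}

\section{Graph algebras}\label{sec:graphs}

We first fix notation. As in \cite{BCW}, graphs are directed and countable. We write $o(\mu)$
and $t(\mu)$ for the initial and terminal vertices of a path $\mu$, and $|\mu|$ for its
length. The \emph{boundary path space} $\partial E$ of a graph $E$ consists of the infinite
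paths and the finite paths that end at a sink or an infinite emitter. For a finite path
$\mu$, the cylinder $Z(\mu)$ is the nonempty set of boundary paths that begin with $\mu$. The
cylinders and their complements generate a Hausdorff topology in which cylinders are compact
\cite{Webster}. The cylinders containing an infinite path form a neighbourhood basis at that
path. The shift $\sigma$ deletes the first edge of a path. Its domain is
$\partial E^{\ge 1} = \bigsqcup_{e \in E^1} Z(e)$, and it maps each $Z(e)$ homeomorphically
onto $Z(t(e))$. The \emph{graph groupoid} is
\[
G_E := \{(x,m-n,y) : x,y \in \partial E,\ m,n \in \NN,\ \sigma^m(x) = \sigma^n(y)\},
\]
with product $(x,k,y)(y,l,z) = (x,k+l,z)$ and unit space $\partial E$. It is ample and
Hausdorff, with a basis of compact open bisections
\[
Z(\alpha,\beta,U) := \{(\alpha y, |\alpha| - |\beta|, \beta y) : y \in U\},
\]
where $t(\alpha) = t(\beta)$ and $U \subseteq Z(t(\alpha))$ is compact open.

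The graph $SE$ of \cite{Tomforde} is formed by attaching an infinite head
$\cdots f_{2,v} f_{1,v}$ to each vertex $v$ of $E$. The next lemma is from
\cite[Lemma~4.1]{CRS}, and we include the verification for completeness.

\begin{lem}\label{lem:SE}
For every graph $E$ we have $G_{SE} \cong G_E \times \Rr$.
\end{lem}
\begin{proof}
Each new vertex emits exactly one edge, and each old vertex emits the same edges as before.
So $\partial E$ is open in $\partial(SE)$, and $G_{SE}|_{\partial E} = G_E$. Put
$B_0 := \partial E$, and $B_i := \bigcup_{v \in E^0} Z(f_{i,v} \cdots f_{1,v}, v, Z(v))$ for
$i \ge 1$. These are open bisections with source $\partial E$, and their ranges partition
$\partial(SE)$. Hence $(g,(i,j)) \mapsto B_i g B_j^{-1}$ is a continuous homomorphism. Its
continuous inverse sends an element $\gamma$ with range in $r(B_i)$ and source in $r(B_j)$
to $(B_i^{-1} \gamma B_j, (i,j))$.
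\end{proof}

A homeomorphism $h : \partial E \to \partial F$ is an \emph{orbit equivalence} \cite{BCW} if
there are continuous $k,l : \partial E^{\ge 1} \to \NN$ with
\begin{equation}\label{eq:oe}
\sigma^{k(x)}(h(\sigma x)) = \sigma^{l(x)}(h(x)) \qquad (x \in \partial E^{\ge 1}),
\end{equation}
and there are functions with the same properties for $h^{-1}$.

Let $R$ be a commutative unital ring with a fixed involution, possibly the identity. The
\emph{diagonal} of the Leavitt path algebra $L_R(E)$ is the $R$-span of the elements
$s_\mu s_\mu^*$, and that of $C^*(E)$ is their closed linear span. The diagonals of
$L_R(E) \otimes M_\infty(R)$ and $C^*(E) \otimes \Kk$ are obtained by tensoring with the
diagonal matrices. Here $M_\infty(R)$ is the ring of finitely supported $\NN \times \NN$
matrices and $\Kk = \Kk(\ell^2(\NN))$. An isomorphism is \emph{diagonal preserving} if it
maps diagonal onto diagonal. We use the following standard facts.
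\begin{enumerate}[(A)]
\item There are $^*$-isomorphisms of $C^*(E)$ onto $C^*(G_E)$, and of $L_R(E)$ onto the
    convolution algebra $A_R(G_E)$ of locally constant, compactly supported $R$-valued
    functions. They send $s_e$ to the indicator function of
    $\{(x,1,\sigma x) : x \in Z(e)\}$, and send the diagonals onto $C_0(\partial E)$ and
    $A_R(\partial E)$; see \cite[Proposition~2.2]{BCW} and \cite[Example~3.2]{CS}.
\item The groupoid $G_E$ is amenable \cite[Proposition~6.2]{Yeend}, so
    $C^*(G_E) = C^*_r(G_E)$. The inclusion of $C_c(G_E)$ in $C_0(G_E)$ extends to a linear
    injection of $C^*_r(G_E)$, under which products are given by convolution
    \cite[Proposition~II.4.2]{Renault80}.
\item The assignment $1_{B \times \{(i,j)\}} \mapsto 1_B \otimes e_{ij}$, for compact open
    bisections $B$, gives diagonal-preserving $^*$-isomorphisms
    $C^*(G_E \times \Rr) \cong C^*(G_E) \otimes \Kk$ and
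    $A_R(G_E \times \Rr) \cong A_R(G_E) \otimes M_\infty(R)$.
\end{enumerate}

\begin{thm}[{cf.\ \cite[Theorem~4.2]{CRS}}]\label{thm:graphs}
Let $E$ and $F$ be graphs. Let $R \neq 0$ be a commutative unital ring whose only idempotents
are $0$ and $1$, for example an integral domain. Consider the following conditions, in which
all isomorphisms of algebras and rings are required to be diagonal preserving:
\begin{enumerate}
\item $C^*(E) \otimes \Kk \cong C^*(F) \otimes \Kk$;
\item $L_R(E) \otimes M_\infty(R) \cong L_R(F) \otimes M_\infty(R)$ as $^*$-rings;
\item $C^*(SE) \cong C^*(SF)$;
\item $L_R(SE) \cong L_R(SF)$ as $^*$-rings;
\item $G_E \times \Rr \cong G_F \times \Rr$;
\item $G_{SE} \cong G_{SF}$;
\item there is an orbit equivalence $\partial(SE) \to \partial(SF)$;
\item $L_R(E) \otimes M_\infty(R) \cong L_R(F) \otimes M_\infty(R)$ as rings;
\item $L_R(SE) \cong L_R(SF)$ as rings.
\end{enumerate}
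All of these except~(7) are equivalent, and they imply~(7). If every cycle in $E$ and in $F$
has an exit, then all nine are equivalent.
\end{thm}

In \cite{CRS}, $R$ is an integral domain, and (8) and~(9) are shown to imply the other
conditions only when all cycles have exits. The hypothesis on exits was removed in \cite{CR}
for integral domains, and in \cite[Theorem~6.1]{Steinberg} for reduced rings with no
nontrivial idempotents.

The proof takes three lemmas. Let $P_E$ be the set of isolated points of $\partial E$ that
have nontrivial isotropy in $G_E$. It is an invariant set. Its isotropy groups are nontrivial
subgroups of $\ZZ$, so they are infinite cyclic. Each orbit in $P_E$ contains a periodic
point $x$ of $\sigma$, and if $p$ is the least period of $x$ then $(x,p,x)$ generates the
isotropy group at $x$.

\begin{lem}\label{lem:isotropy}
Let $E$ be a graph.
\begin{enumerate}[(a)]
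\item If $W \subseteq G_E$ is open and $r = s$ on $W$, then every nonunit in $W$ has its
    source in $P_E$.
\item If $x \in P_E$ is periodic, then $Z(o(x)) = \{x\}$. In particular, $P_E$ is empty if
    every cycle has an exit.
\end{enumerate}
\end{lem}
\begin{proof}
(a) A nonunit $\gamma \in W$ lies in some $Z(\alpha,\beta,U) \subseteq W$ with
$|\alpha| \neq |\beta|$. Then $\alpha y = \beta y$ for all $y \in U$. This equation has at
most one solution: if, say, $|\alpha| > |\beta|$, it forces $\alpha = \beta\lambda$ for some
$\lambda$, and $y = \lambda\lambda\cdots$. So $U$ is a singleton and $s(\gamma)$ is isolated.

(b) Write $x = \lambda\lambda\cdots$ for a cycle $\lambda$. As $x$ is isolated,
$Z(\lambda^n) = \{x\}$ for some $n$. Applying $\sigma^{n|\lambda|}$ gives $Z(o(x)) = \{x\}$.
An exit from $\lambda$ would yield a second point of $Z(o(x))$.
\end{proof}

\begin{lem}\label{lem:algebra}
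Let $R$ be as in Theorem~\ref{thm:graphs}, and let $\phi$ be a diagonal-preserving ring
isomorphism $C^*(E) \to C^*(F)$ or $L_R(E) \to L_R(F)$. Then there is an orbit equivalence
$h : \partial E \to \partial F$ with $h(P_E) = P_F$.
\end{lem}
\begin{proof}
By (A) and~(B), in both cases we may regard elements of the algebras as continuous functions
on the groupoids, multiplied by convolution. The idempotents of the diagonal are the
indicators $1_U$ of compact open sets of units. So Stone duality gives a homeomorphism $h$
with $\phi(1_U) = 1_{h(U)}$ for all such $U$.

Fix an edge $e$ of $E$. Put $a := \phi(s_e)$, and let $W$ be the open set
$\{\gamma \in G_F : a(\gamma) \neq 0\}$. For compact open $U \subseteq Z(e)$ we have
$1_U s_e = s_e 1_{\sigma(U)}$, and so
\begin{equation}\label{eq:intertwine}
1_{h(U)}(r(\gamma))\, a(\gamma) = a(\gamma)\, 1_{h(\sigma(U))}(s(\gamma))
\qquad (\gamma \in G_F).
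\end{equation}
The identities $a = 1_{h(Z(e))}\, a$ and $a\, \phi(s_e^*) = 1_{h(Z(e))}$ show that
$r(W) = h(Z(e))$. If $\gamma \in W$ and $r(\gamma) = h(x)$, then letting $U$ shrink to $x$
in~\eqref{eq:intertwine} gives $s(\gamma) = h(\sigma x)$. Hence, for each basic set
$B = Z(\alpha,\beta,V)$ contained in $W$,
\[
\sigma^{|\beta|}(h(\sigma x)) = \sigma^{|\alpha|}(h(x)) \qquad (x \in h^{-1}(r(B))).
\]
Finitely many of the compact open sets $h^{-1}(r(B))$ cover $Z(e)$. Making them disjoint, we
obtain continuous functions $k,l$ on $Z(e)$ that satisfy~\eqref{eq:oe}. Do this for every
$e$, and then repeat the argument for $\phi^{-1}$. This shows that $h$ is an orbit
equivalence.

Finally, let $x \in \partial E$ be isolated. The corner cut down by $1_{\{x\}}$ consists of
functions that vanish off the isotropy group at $x$, and it contains $1_{\{\gamma\}}$ for
every $\gamma$ in that group. So this corner lies in the diagonal exactly when
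$x \notin P_E$. Since $\phi$ preserves this property, $h(P_E) = P_F$.
\end{proof}

The statement of the last lemma is due to \cite{AER, CW}. Extending a cocycle along the shift,
as in the first paragraph of the proof, is a standard device; see \cite{MM} and
\cite[Section~8]{CRST}. In \cite{CW} the isomorphism is defined separately on and off $P_E$,
and must then be proved continuous. We instead make one correction on a clopen discrete set
before extending, so that continuity is automatic.

\begin{lem}\label{lem:lift}
If there is an orbit equivalence $h : \partial E \to \partial F$ with $h(P_E) = P_F$, then
$G_E \cong G_F$.
\end{lem}
\begin{proof}
Suppose that $c : \partial E^{\ge 1} \to G_F$ is continuous, with $r(c(x)) = h(x)$ and
$s(c(x)) = h(\sigma x)$ for all $x$. Put $c_0(x) := h(x)$ and
$c_m(x) := c(x) c(\sigma x) \cdots c(\sigma^{m-1} x)$, and define
\[
\Phi(x,m-n,y) := c_m(x)\, c_n(y)^{-1} \qquad \text{when } \sigma^m(x) = \sigma^n(y).
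\]
Increasing $m$ and $n$ by $1$ inserts the cancelling pair $c(\sigma^m x) c(\sigma^n y)^{-1}$,
so $\Phi$ is well defined. By such increases, any composable pair can be written as
$(x,m-n,y)$, $(y,n-q,z)$ with $\sigma^m(x) = \sigma^n(y) = \sigma^q(z)$, so $\Phi$ is a
homomorphism. It is continuous on each basic set, and it agrees with $h$ on units. Since
$s \circ \Phi = h \circ s$, it is a local homeomorphism.

Such a map $c$ exists: using~\eqref{eq:oe}, take $c(x) := (h(x), l(x) - k(x), h(\sigma x))$.
This is continuous because locally it takes values in one basic bisection, and
$r \circ c = h$. In the same way, $h^{-1}$ extends to a continuous homomorphism
$\Psi : G_F \to G_E$.

We now correct $c$. Let $Q$ consist of one periodic point from each orbit in $P_E$. The open
sets $Z(v)$, $v \in E^0$, partition $\partial E$, and those that meet $Q$ are singletons by
Lemma~\ref{lem:isotropy}(b). So $Q$ is clopen and discrete, and changing $c$ on $Q$ does not
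affect continuity. For $x \in Q$ with least period $p$, choose a generator $\zeta_x$ of the
infinite cyclic isotropy group at $h(x) \in P_F$, and replace $c(x)$ by
$\zeta_x\, c_p(x)^{-1} c(x)$. None of $\sigma x, \dots, \sigma^{p-1}x$ lies in $Q$, so the
corrected map gives $\Phi(x,p,x) = \zeta_x$. By conjugation, it follows that
\begin{equation}\label{eq:isotropy}
\Phi : (G_E)^x_x \to (G_F)^{h(x)}_{h(x)} \text{ is bijective for every } x \in P_E,
\end{equation}
where $G^x_x$ denotes the isotropy group at $x$. It remains to show that $\Phi$ is bijective.

The preimage under $\Phi$ of the unit space is open, and $r = s$ on it because $h$ is
injective. By Lemma~\ref{lem:isotropy}(a) and~\eqref{eq:isotropy}, it contains only units.
As $\Phi$ is injective on units, it is injective.

For $\eta \in G_F$, put $\delta(\eta) := \Phi(\Psi(\eta))^{-1}\eta$. Then $\delta$ is
continuous and $r \circ \delta = s \circ \delta = s$. So $\delta$ is a local homeomorphism,
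and $\delta(G_F)$ is an open set on which $r = s$. By Lemma~\ref{lem:isotropy}(a), each
$\delta(\eta)$ is a unit or an isotropy element at a point of $P_F = h(P_E)$. In either case,
using~\eqref{eq:isotropy} in the second, $\delta(\eta) = \Phi(\gamma)$ for some $\gamma$ in
the isotropy group at $h^{-1}(s(\eta))$. Hence $\eta = \Phi(\Psi(\eta)\gamma)$, and $\Phi$ is
surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Lemma~\ref{lem:SE}, with (A) and~(C), gives (1)${\iff}$(3), (2)${\iff}$(4), (5)${\iff}$(6)
and (8)${\iff}$(9). By~(A), condition~(6) implies (3) and~(4), and clearly (4) implies~(9).
If (3) or~(9) holds, then Lemma~\ref{lem:algebra} provides an orbit equivalence
$h : \partial(SE) \to \partial(SF)$ with $h(P_{SE}) = P_{SF}$. So (7) holds, and
Lemma~\ref{lem:lift} gives~(6).

Attaching heads creates no new cycles. So if every cycle in $E$ and in $F$ has an exit, then
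$P_{SE}$ and $P_{SF}$ are empty by Lemma~\ref{lem:isotropy}(b), and Lemma~\ref{lem:lift}
gives (7)${\implies}$(6).
\end{proof}

Boundary path spaces are $\sigma$-compact, so Theorems \ref{thm:Kakutani}
and~\ref{thm:graphs} combine as in \cite{CRS}.

\begin{cor}
Each of the conditions (1)--(6), (8) and~(9) of Theorem~\ref{thm:graphs} holds if and only if
$G_E$ and $G_F$ are equivalent, and if and only if they are Kakutani equivalent.
\end{cor}

\end{document}
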